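\documentclass[11pt, letterpaper]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tm}{\mathcal{T}_m(d)}
\newcommand{\wst}{w_{s\setminus t}}
\def\epsilon{\varepsilon}

\title{Divergence and Convergence of Bargaining on Tree Trading Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study decentralized bargaining in the tree trading networks of Ghosh, Kale, Lang and Moseley. They proved that egalitarian bargaining over revenue shares has a unique fixed point. They also gave numerical evidence that renegotiating the edges in random order always converges to it, and left a proof as their main open question. We answer the question in the negative. Give the seller one direct buyer of value $d<1$, and one buyer of value $1$ behind a chain of intermediaries. For almost every $d$ and every sufficiently long chain, the shares {\em almost surely fail to converge}, from every rational initial state. This holds both for independently chosen edges and for rounds of random permutations. We then show that a small change restores convergence. If agents renegotiate {\em prices} instead of shares, the fixed point is unchanged, and it is approached on every tree and under every order of updates. On a tree of height $h$, relative accuracy $\epsilon$ takes $O(h^2\log(h/\epsilon))$ passes over the edges, regardless of the buyers' values.
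\end{abstract}

\section{Introduction}

In an ad exchange, a seller may reach a buyer only through a chain of intermediaries, each of whom keeps a fraction of the payment. Ghosh, Kale, Lang and Moseley~\cite{GKLM} model this by a rooted tree in which the two endpoints of every edge set their revenue share by egalitarian bargaining~\cite{Kalai}. Their main result is that the resulting equations have a unique solution. This solution is efficient, lies in the core, and can be approximated by a centralized algorithm in time $\mathrm{poly}(n,\log(1/\gamma\epsilon))$. Here $n$ is the length of the winning path and $\gamma$ measures the gap between the two highest values.

The fixed point is a convincing prediction only if the agents can find it themselves. The natural process picks edges in random order and lets each one solve its own equation, given the current shares elsewhere. This process converged in every experiment in~\cite{GKLM}, and proving convergence is singled out there as the most interesting open question. We know of no later progress on it. In this paper we show that convergence fails, and we show how to repair it.

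\paragraph{Overview of Results.} Let $\Tm$ be the tree in which the seller has a direct buyer of value $d\in(0,1)$, and a chain of $m$ intermediaries leading to a buyer of value $1$.
\begin{enumerate}
\itemsep0pt
\item {\em Divergence} (Theorem~\ref{thm:main}): For almost every $d$ and all $m\ge m_0(d)$, random renegotiation on $\Tm$ converges with probability zero. This covers both random schedules described in~\cite{GKLM}. It covers almost every initial state and every rational one, including the state $x\equiv0.99$ used in their experiments. There are also counterexamples with the integer values $8$ and $5$.
\item {\em Exceptional values} (Theorem~\ref{thm:window}): The quantifiers on $d$ and $m$ cannot be exchanged. For every $m\ge3$ there is an interval of values around $d=\frac12-\frac1m$ on which the conclusion fails.
\item {\em Convergence of prices} (Theorem~\ref{thm:prices}): If contracts name amounts instead of fractions, renegotiation converges to the fixed point of~\cite{GKLM} on every tree, provided only that every edge keeps being updated. The rate is geometric and depends only on the height. This strengthens their existence and uniqueness theorem to a contraction theorem, and gives a local algorithm with no dependence on $\gamma$.
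\end{enumerate}
The threshold $m_0(d)$ given by our proof is very large, and we do not estimate it. Our results are consistent with the experiments of~\cite{GKLM} on trees of depth $8$.

\paragraph{Techniques.} Near the fixed point of $\Tm$, each edge of the chain copies the error of the edge above it, while the top edge reacts against a weighted sum of all the errors. Random timing turns the differences between neighboring errors into noise at the top. About $\sqrt m$ of these noisy values survive far down the chain, where they produce more noise than they came from. So errors grow with high probability.

This does not yet prove divergence. The updates are singular linear maps, so a rare sequence of updates could cancel the error entirely, and for some $d$ it does. We control {\em exact} cancellation by reducing modulo a suitable prime. We then use a Diophantine property of $d$ to show that {\em approximate} cancellation is not much more likely than exact cancellation. Together these give a positive Lyapunov exponent, and a renewal argument carries the result to the nonlinear dynamics.

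\paragraph{Related work.} The closest work is~\cite{GKLM}. For the exchange networks of Kleinberg and Tardos~\cite{KT}, where the value on each edge is fixed in advance, local dynamics are known to converge~\cite{ABCDP,BBCKM}. Convergence of offer dynamics in a different model of trading networks is studied in~\cite{Lock,FGLT}. For random asynchronous linear systems, stability of the mean and stability in mean square are governed by different criteria~\cite{LTHA}. Instability in either sense would not suffice here, since we need an almost sure statement.

Several of our tools come from elsewhere. The copying process is a voter model, and we use its duality with coalescing random walks~\cite{HL}. The delicate behavior of random products with singular factors is known for $2\times2$ matrices. Lima and Rahibe~\cite{LR} found discontinuous Lyapunov exponents. Duarte, Dur\~aes, Graxinha and Klein~\cite{DDGK} showed, for nonnegative determinants, that the exponent is finite almost everywhere but equals $-\infty$ densely outside the hyperbolic case. The idea of passing from approximate to exact vanishing by arithmetic, and then working at a prime, is borrowed from non-concentration estimates for random walks on linear groups; see~\cite{BG,HS}. Finally, Section~\ref{sec:prices} uses the standard principle that a contraction in a weighted maximum norm converges asynchronously~\cite{BT}. Our proofs do not depend on the results of these papers.

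\section{Model}
\label{sec:model}

We recall the setting of~\cite{GKLM}. The root of a finite tree is the seller, and each leaf $l$ is a buyer with value $v_l>0$. The edge $(t,s)$ from a child $t$ to its parent $s$ carries a share $x_{ts}$. The value reaching a leaf is $w_l=v_l$, and the value reaching any other node is $w_s=\max_t x_{ts}w_t$, the maximum being over its children. Let $\wst$ be the same maximum with $t$ left out; an empty maximum is $0$. If $s'$ is the parent of $s$, the bargaining equation on $(t,s)$ is
\begin{equation}\label{eq:edge}
(1-x_{ts})w_t=(1-x_{ss'})\,(x_{ts}w_t-\wst)^+,
\end{equation}
where $x_{ss'}=0$ if $s$ is the root. These equations have a unique common solution $x^*$ (see~\cite{GKLM}, or Theorem~\ref{thm:prices}). Throughout, $\|\cdot\|$ is the maximum norm.

\paragraph{Dynamics.} Write $y_e=1-x_e$. To {\em update} an edge is to solve (\ref{eq:edge}) with the other shares fixed:
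\begin{equation}\label{eq:update}
y_{ts}\ \leftarrow\ \frac{y_{ss'}}{1+y_{ss'}}\Big(1-\frac{\wst}{w_t}\Big)^+ .
\end{equation}
Initial shares lie in $(0,1]$, and updated shares lie in $[\frac12,1]$. In the {\em permutation schedule}, each round updates all edges in a fresh uniformly random order. In the {\em independent schedule}, each step updates a uniformly random edge.

We realize both schedules in continuous time. Round $t$ is the interval $(t-1,t]$, and an edge is updated when it {\em rings}. In the permutation schedule each edge rings once per round, at a uniform time. In the independent schedule it rings according to a Poisson process of rate $1$. In both cases the rings are independent across edges and rounds. All statements below about random schedules apply to both.

\paragraph{Values.} The {\em size} of an integer polynomial is the sum of the absolute values of its coefficients. Call $d\in(0,1)$ {\em Diophantine} if, for all large integers $K$, every integer polynomial $f$ of degree at most $K$ and size at most $e^K$ satisfies
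\[
f(d)=0\qquad\text{or}\qquad |f(d)|\ge e^{-K^4}.
\]
Rational numbers are clearly Diophantine, and so is almost every $d$. Indeed, for large $K$ there are at most $e^{2K^2}$ such polynomials. If $0<|f(d)|<e^{-K^4}$, then $d$ is within $e^{-K^3}$ of a complex root of $f$. So the Borel--Cantelli lemma applies.

\begin{theorem}[Divergence]\label{thm:main}
Run either random schedule on $\Tm$ from initial shares $x(0)$. Suppose that $m\ge m_0(d)$ and that one of the following holds:
\begin{enumerate}
\itemsep0pt
\item[(a)] $d$ is Diophantine, and is transcendental over the field $\Q(x(0))$;
\item[(b)] $d=5/8$, the number $(5m+16)/3$ is a prime, and $x(0)\equiv1$.
\end{enumerate}
Then there is $\eta=\eta(m,d)>0$ such that, almost surely, $\limsup_{t\to\infty}\|x(t)-x^*\|\ge\eta$ and the shares have no limit.
\end{theorem}

For transcendental $d$, the second condition in (a) holds for every rational $x(0)$ and for almost every $x(0)$. Case (b) occurs for infinitely many $m$, one for each large prime congruent to $2$ modulo~$5$.

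\section{Reduction to a Linear System}
\label{sec:reduction}

We first reduce Theorem~\ref{thm:main} to the sign of a single number. The proofs for this section are in Appendix~\ref{app:reduction}.

Let $m\ge3$. Number the edges of the long path in $\Tm$ as $0,1,\dots,m$, from the root down, and call the edge of the direct buyer $\circ$. Put $w=\prod_{k=1}^m(1-y_k)$, and let $o=d(1-y_\circ)$ be the direct buyer's offer. The updates (\ref{eq:update}) become
\begin{equation}\label{eq:broom}
y_k\leftarrow\frac{y_{k-1}}{1+y_{k-1}}\quad(k\ge1),\qquad
y_0\leftarrow\frac12\Big(1-\frac ow\Big)^+,\qquad
o\leftarrow\min\Big\{d,\ \frac{d+(1-y_0)w}2\Big\}.
\end{equation}
By substitution, the fixed point is $y_\circ=0$ and $y_k=q^*/(1+kq^*)$, where $q^*=(1-d)/(2+md)$. At this point $(1-y_0)w>d$, so near it an update of $\circ$ sets $y_\circ$ to exactly $0$.

Near the fixed point we use the coordinates $q_k=y_k/(1-ky_k)$ and the errors $\xi_k=q_k-q^*$. When $y_\circ=0$, the updates are
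\[
q_k\leftarrow q_{k-1}\quad(k\ge1),\qquad q_0\leftarrow\frac12\Big(1-d\prod_{k=1}^m\frac{1+kq_k}{1+(k-1)q_k}\Big).
\]
Differentiating gives the {\em linear system} on $\R^{m+1}$:
\begin{equation}\label{eq:linear}
\xi_k\leftarrow\xi_{k-1}\quad(k\ge1),\qquad \xi_0\leftarrow-\sum_{k=1}^mc_k\xi_k ,
\end{equation}
where, with $L_k=2+md+k(1-d)$,
\begin{equation}\label{eq:c}
c_k=\frac{(m+2)\,d\,L_0}{2L_{k-1}L_k},\qquad \sum_{k=1}^jc_k=\frac{(m+2)\,d\,j}{2L_j},\qquad \sum_{k=1}^mc_k=\frac{md}2 .
\end{equation}
Since $(m+2)d\le L_0\le L_k\le m+2$, we have $d^2/2\le c_k\le1/2$.

Call a round a {\em reset} if the rings of path edges in it are exactly $0,1,\dots,m$, in this order. The ends of the resets cut time into independent, identically distributed {\em epochs}. After a reset, $\xi$ is a multiple of $\one=(1,\dots,1)$, in the true dynamics as well as in the linear system. In the linear system, an epoch therefore maps $\one$ to $M\one$ for a random {\em multiplier} $M$. Let $r\ge1$ be the number of rings of edge $0$ in the epoch. Then $r$ has finite moments of all orders, and $|M|\le m^r$. Define
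\[
\mu=\E\log|M|\ \in[-\infty,\infty).
\]

The first lemma compares the two systems over one epoch.

\begin{lemma}\label{lem:linearize}
There is $C_1=C_1(m,d)>1$ with the following property. Suppose the true dynamics starts an epoch with $y_\circ=0$ and $\xi=z\one$, where $C_1^r|z|\le1$. Then $y_\circ=0$ and $\|\xi\|\le C_1^r|z|$ throughout the epoch, which ends at $z'\one$ with $|z'-Mz|\le C_1^rz^2$.
\end{lemma}

The second lemma says that the dynamics never lands exactly on the fixed point.

\begin{lemma}\label{lem:nohit}
In both cases of Theorem~\ref{thm:main}, $y_0\ne q^*$ after every finite sequence of updates.
\end{lemma}

These two lemmas yield the reduction.

\begin{proposition}\label{prop:reduction}
In either case of Theorem~\ref{thm:main}, suppose that $\mu>0$ and that $|M|\ge\exp(-C_2r^4)$ always holds, for some $C_2=C_2(m,d)$. Then the conclusion of Theorem~\ref{thm:main} holds.
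\end{proposition}

\section{Instability of the Linear System}
\label{sec:instability}

We now verify the hypotheses of Proposition~\ref{prop:reduction}. In this section and in Appendices~\ref{app:growth} and~\ref{app:cancel}, $\xi(t)$ is the state of the linear system after round $t$, and $d,m$ are as in Theorem~\ref{thm:main}. The positive constants $c,C$ depend only on $d$, and $m$ is large in terms of $d$. A probability is {\em negligible} if it is at most $\exp(-cm^{3/10})$. A union of polynomially many events of negligible probability again has negligible probability.

\subsection{Growth}

Let $T=\lfloor m/10\rfloor$. We measure the roughness of the error in the middle of the chain by
\[
\Gamma(t)=\Big(\sum_{3T<k\le9T}\big(\xi_k(t)-\xi_{k-1}(t)\big)^2\Big)^{1/2},\qquad Y(t)=\min_{t\le s\le t+T}\Gamma(s),
\]
where $s$ and $t$ are integers. The following lemma, proved in Appendix~\ref{app:growth}, is the source of the instability.

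\begin{lemma}\label{lem:growth}
Uniformly over $\xi(0)\in\R^{m+1}$, the probability that $Y(4T)<3Y(0)$ is negligible.
\end{lemma}

\subsection{Cancellation}

We must bound what is lost when growth fails. The three lemmas of this subsection are proved in Appendix~\ref{app:cancel}.

Let $\F=\Q(d)$ and $\varpi=L_0=2+md$. In case (a), let $R$ be the localization of the polynomial ring $\Q[d]$ at the prime $\varpi$. In case (b), let $R$ be the localization of $\Z$ at the prime $\ell=(5m+16)/3$; note that $\ell>m+2$ and $\varpi=3\ell/8$. In both cases $R$ is a discrete valuation ring with fraction field $\F$ and uniformizer $\varpi$. The elements $d$, $1-d$ and $1,2,\dots,m+2$ are units, and hence so are $L_1,\dots,L_m$. By (\ref{eq:c}),
\begin{equation}\label{eq:modp}
c_k/\varpi\text{ is a unit for }k\ge2,\qquad 1+\sum_{k=1}^mc_k=\frac\varpi2 .
\end{equation}
Thus, modulo $\varpi$, the update of edge $0$ is simply $\xi_0\leftarrow\xi_1$. Call a vector in $\F^{m+1}$ {\em safe} if it is a nonzero multiple of a vector in $R^{m+1}$ congruent to $\one$ modulo $\varpi$. Every update preserves safety, so a safe vector is never cancelled.

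\begin{lemma}\label{lem:safe}
(i) For every $\xi(0)\in\F^{m+1}$ and $H\ge1$, the probability that $\xi(H)$ is neither zero nor safe is at most $2\exp(-cH/m^4)$.

(ii) Uniformly over safe $\xi(0)$, the probability that $Y(4T)=0$ is negligible.
\end{lemma}

Next we pass from exact to approximate cancellation. Consider the matrices of all finite update sequences in which edge $0$ rings at most $r$ times, where $r\ge1$. A row vector has {\em level} $r$ if it is a row of such a matrix, or the difference of two such rows. Put $\Lambda(r)=2m^{12}r^4$.

\begin{lemma}\label{lem:transfer}
(i) If $\rho$ has level $r$ and $\rho\one\neq0$, then $|\rho\one|\ge e^{-\Lambda(r)}$.

(ii) Let $A,B$ be random matrices over $\F$ with $m+1$ columns, and let $\mathcal E$ be an event on which all their rows have level $r$. Then for every fixed $\xi\in\R^{m+1}$,
\[
\Pr\big[\mathcal E,\ \|A\xi\|>e^{\Lambda(r)}\|B\xi\|\big]\ \le\ (m+1)\sup_{b\in\F^{m+1}}\Pr[Ab\ne0,\ Bb=0].
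\]
\end{lemma}

Together, these lemmas show that the loss in one round is only polynomial on a logarithmic scale, and that growth can always be restarted at polynomial cost.

\begin{lemma}\label{lem:loss}
Let $\xi(0)=\one$ and $\delta_t=\big(\log\|\xi(t)\|-\log\|\xi(t+1)\|\big)^+$.

(i) For every $t\ge0$, $\E\,\delta_t^2\le m^{60}$.

(ii) Uniformly over $t\ge m^5$, the probability that $Y(t+4T)<\exp(-m^{33})\|\xi(t)\|$ is negligible.
\end{lemma}

\subsection{Positivity of the Exponent}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The vector $\one$ is safe, so $M\ne0$, and Lemma~\ref{lem:transfer}(i) gives $|M|\ge e^{-\Lambda(r)}$. In particular $\log|M|$ is integrable. By Proposition~\ref{prop:reduction}, it remains to show that $\mu>0$.

Start from $\xi(0)=\one$. Each $\log\|\xi(t)\|$ is integrable, again by Lemma~\ref{lem:transfer}(i). Let $n=m^{34}$, $H=4T(n+1)$ and $t\ge m^5$. Apply Lemma~\ref{lem:loss}(ii) at time $t$, and Lemma~\ref{lem:growth} at the times $t+4Tj$ for $j=1,\dots,n$. Outside an event of negligible probability $\beta$,
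\[
2\sqrt m\,\|\xi(t+H)\|\ \ge\ Y(t+H)\ \ge\ 3^n\exp(-m^{33})\,\|\xi(t)\| ,
\]
so $\log\|\xi\|$ increases by at least $n/2$. On the exceptional event it decreases by at most $\delta_t+\dots+\delta_{t+H-1}$. By Cauchy--Schwarz and Lemma~\ref{lem:loss}(i),
\[
\E\log\|\xi(t+H)\|-\E\log\|\xi(t)\|\ \ge\ (1-\beta)\frac n2-Hm^{30}\sqrt\beta\ \ge\ 1 .
\]
Hence $\limsup_t t^{-1}\E\log\|\xi(t)\|>0$.

Suppose now that $\mu\le0$, and let $(M_j,r_j)$ describe the $j$th epoch. If $j\le t$ epochs are complete at time $t$, then $\|\xi(t)\|\le|M_1\cdots M_j|\,m^{r_{j+1}}$. By the strong law of large numbers, $t^{-1}\log^+\|\xi(t)\|\to0$ almost surely. These variables are bounded in $L^2$, because $\log^+\|\xi(t)\|$ is at most $\log m$ times the number of rings of edge $0$ so far. So their expectations tend to $0$, a contradiction.
\end{proof}

\subsection{Exceptional Values}

Cancellation is a real phenomenon, and it can overcome the growth in Lemma~\ref{lem:growth}. The following theorem is proved in Appendix~\ref{app:window}.

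\begin{theorem}\label{thm:window}
For every $m\ge3$ there is an open interval $I_m$ containing $\frac12-\frac1m$ with the following property. For each $d\in I_m$ there is a rational initial state other than $x^*$ from which the dynamics on $\Tm$ converges to $x^*$ with probability at least $1/2$.
\end{theorem}

In particular, no single $m_0$ in Theorem~\ref{thm:main} serves for almost all $d\in[\frac14,\frac34]$.

\section{Bargaining over Prices}
\label{sec:prices}

When contracts name fractions, a change on one edge instantly rescales the payments above it. This is how the top edge of $\Tm$ comes to feel all $m$ errors at once. We now let each edge $e$ of an arbitrary tree carry a {\em price} $p_e>0$, which stays fixed until $e$ itself is renegotiated.

Let $w_t$ be $v_t$ if $t$ is a leaf, and the highest price offered by a child of $t$ otherwise. For an edge $(t,s)$, let $a$ be the price on the edge above $s$, and let $b$ be the highest price offered to $s$ by another child. Either one is $0$ if there is no such edge. An update replaces $p_{ts}$ by the solution $p=\Phi(w_t,a,b)$ of
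\begin{equation}\label{eq:price}
w_t-p=(1-a/p)^+(p-b)^+ .
\end{equation}
This is equation (\ref{eq:edge}), with $1-a/p$ being the fraction that $s$ keeps if it accepts $p$. Away from the fixed point, a standing offer may exceed what its maker currently receives; it is corrected at its next update.

\begin{lemma}\label{lem:phi}
For $w>0$ and $a,b\ge0$, the value $\Phi(w,a,b)\in(0,w]$ is well defined. It is nondecreasing in each argument, and for $u\le u'$,
\[
\Phi(e^uw,\ e^{u'}a,\ e^{u'}b)\ \le\ e^{(u+u')/2}\,\Phi(w,a,b).
\]
\end{lemma}
\begin{proof}
Equation (\ref{eq:price}) reads $F(p;a,b)=w$, where $F(p;a,b)=p+p(1-a/p)^+(1-b/p)^+$. As a function of $p$, $F$ increases strictly and continuously from $0$ to $\infty$, and $F\ge p$. It is also nonincreasing in $a$ and $b$, and homogeneous of degree one. So $\Phi$ is well defined, monotone and homogeneous.

By homogeneity, it remains to show that $\Phi(w/\lambda,\lambda a,\lambda b)\le\Phi(w,a,b)$ for $\lambda\ge1$. This follows if $\lambda F(p;\lambda a,\lambda b)$ is nondecreasing in $\lambda$. Put $A=\lambda a/p$ and $B=\lambda b/p$. Where $\max\{A,B\}>1$, the derivative is $p$. Where $A,B<1$, it is
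\[
p\,\big[1+(1-A)(1-B)-A(1-B)-B(1-A)\big]=p\,\big[2(1-A)(1-B)+AB\big]\ \ge\ 0.\qedhere
\]
\end{proof}

A {\em pass} is any stretch of updates in which every edge is updated at least once.

\begin{theorem}[Convergence]\label{thm:prices}
On every tree of height $h$, the price updates have a unique fixed point $p^*$, and $x^*_{ts}=p^*_{ts}/w^*_t$ is the unique solution of (\ref{eq:edge}). From any positive prices $p^0$, and for any order of updates, the prices after $k$ passes satisfy
\[
\max_e\big|\log(p_e/p^*_e)\big|\ \le\ (h+1)\,e^{-k/(h+1)^2}\max_e\big|\log(p^0_e/p_e^*)\big| .
\]
If $p^0$ is induced by shares in $[\frac12,1]$, the last maximum is at most $h$, so $O(h^2\log(h/\epsilon))$ passes give relative accuracy $\epsilon$.
\end{theorem}
\begin{proof}
Let $\alpha=\pi/(2h+2)$ and $g_j=\cos(j\alpha)$, so that $1=g_0>\dots>g_{h+1}=0$. Let $j(e)\in\{1,\dots,h\}$ be the depth of the child endpoint of $e$. The metric
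\[
\mathrm{dist}(p,p')=\max_e\,|\log(p_e/p'_e)|\,/\,g_{j(e)}
\]
on positive price vectors is complete. Suppose $\mathrm{dist}(p,p')=D$, and consider an edge of depth $j$. Under $p$ and $p'$, its input $w_t$ differs by a factor of at most $e^{Dg_{j+1}}$, and its inputs $a,b$ by factors of at most $e^{Dg_{j-1}}$. By Lemma~\ref{lem:phi}, the logarithms of the two updated prices differ by at most
\[
D(g_{j+1}+g_{j-1})/2=(D\cos\alpha)\,g_j .
\]
So the simultaneous update of all edges is a contraction, and has a unique fixed point $p^*$. Taking $p'=p^*$, we see that no single update increases the distance to $p^*$, and that a pass multiplies it by at most $\cos\alpha$. The stated bound follows from $\cos\alpha\le e^{-\alpha^2/2}\le e^{-1/(h+1)^2}$ and $g_h=\sin\alpha\ge1/(h+1)$.

By (\ref{eq:update}) and induction from the leaves, any solution of (\ref{eq:edge}) has shares in $[\frac12,1]$. Any fixed point of (\ref{eq:price}) has $0<p_{ts}\le w_t$. Under the correspondence $p_{ts}=x_{ts}w_t$ the two systems agree: if $p\le b$ both right-hand sides vanish, and if $p>b$ then $w_s=p$ and $x_{ss'}=a/p$. Finally, shares in $[\frac12,1]$ induce on each edge a price in $[2^{-h}V,V]$, where $V$ is the highest value below that edge.
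\end{proof}

\section{Further Directions}

We have shown that random renegotiation of shares need not converge, while renegotiation of prices always does. It would be interesting to know the smallest height at which the share dynamics can fail, and whether it can fail on deep balanced trees with independent values. We also do not know whether the values $d$ for which it converges on $\Tm$ are dense when $m$ is fixed and large; the results of~\cite{DDGK} suggest that they may be. Finally, the proof of Theorem~\ref{thm:prices} makes no use of a reduction to a path, so it may help with the extension to acyclic networks proposed in~\cite{GKLM}.

\appendix

\section{Proofs from Section~\ref{sec:reduction}}
\label{app:reduction}

\begin{proof}[Proof of Lemma~\ref{lem:linearize}]
By Taylor's theorem there is $C_0\ge m$ such that the following hold whenever $y_\circ=0$ and $\|\xi\|\le1/C_0$. A ring of $\circ$ changes nothing. A ring of $k\ge1$ acts exactly as in (\ref{eq:linear}). A ring of $0$ produces a value of modulus at most $C_0\|\xi\|$, within $C_0\|\xi\|^2$ of the value in (\ref{eq:linear}).

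Take $C_1=C_0^3$. By induction, after $i\le r$ rings of edge $0$ we have $\|\xi\|\le C_0^i|z|\le1/C_0$. The largest distance $E_i$ so far between the true and the linear trajectories satisfies $E_0=0$ and $E_{i+1}\le C_0E_i+C_0^{2i+1}z^2$. Hence $E_r\le rC_0^{2r}z^2\le C_1^rz^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:nohit}]
In case (b), work modulo $3$ in the ring of rationals with denominator prime to $3$. We have $d\equiv1$, and initially every $y_e\equiv0$. Every branch of (\ref{eq:broom}) preserves this. On the other hand, $q^*=3/(5m+16)$ is the reciprocal of a prime other than $3$, so $q^*\not\equiv0$.

In case (a), each quantity along the run is, in a unique way, a rational function of $d$ over $\Q(x(0))$. Each update applies one rational branch of (\ref{eq:broom}). We examine these rational functions as their variable, still written $d$, tends to $+\infty$. We claim that at all times:
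\begin{enumerate}
\itemsep0pt
\item $y_0$ is a constant in $[0,1)$, or $|y_0|\to\infty$;
\item $y_1$ has a limit in $[0,1]$, and each $y_k$ with $k\ge2$ has a limit in $[0,1)$;
\item $o/d$ has a finite positive limit;
\item $(1-y_0)(1-y_1)/d$ has a finite nonnegative limit.
\end{enumerate}
These hold initially. Write $w=(1-y_1)\tilde w$. By property 2, $\tilde w$ has a finite positive limit and $w$ is bounded. Also $w$ is not the zero function, since its actual value is positive.

An update of $k\ge2$ clearly preserves the claim. After an update of edge $1$, $y_1=y_0/(1+y_0)$ has a limit in $[0,1]$, and $(1-y_0)(1-y_1)=(1-y_0)/(1+y_0)$ is bounded. An update of $\circ$ gives $o=d$ or $o=\frac12(d+(1-y_0)(1-y_1)\tilde w)$, so property 3 follows from property 4. An update of edge $0$ gives either $y_0=0$, which is harmless, or $y_0=\frac12(1-o/w)$. In the latter case $|y_0|\to\infty$, and $(1-y_0)(1-y_1)=\frac12(1-y_1+o/\tilde w)$ satisfies property 4. This proves the claim.

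Finally, $q^*=(1-d)/(2+md)$ is nonconstant and has a finite limit. So $y_0\ne q^*$ by property 1.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
Let $z_j\one$ be the error of the true dynamics at the end of epoch $j\ge1$. By Lemma~\ref{lem:nohit}, $X_j=\log(1/|z_j|)$ is finite. Put $C_3=2(C_2+\log C_1)$, and call epoch $j+1$ {\em short} if $C_3r_{j+1}^4\le X_j$. Given the past, it fails to be short with probability at most $C_4/X_j^2$, where $C_4=C_3^2\,\E r^8$.

Let $X_*$ be a large constant depending on $m$ and $d$. Call $j$ {\em close} if $X_j\ge X_*$ and $y_\circ=0$ at the end of epoch $j$. If $j$ is close and epoch $j+1$ is short, Lemma~\ref{lem:linearize} gives
\[
|z_{j+1}|\le e^{-X_j/2},\qquad \Big|\frac{z_{j+1}}{M_{j+1}z_j}-1\Big|\le e^{-X_j/2}.
\]
For large $X_*$ this implies
\begin{equation}\label{eq:step}
1\ \le\ X_{j+1}\ \le\ X_j-\log|M_{j+1}|+\mu/2 .
\end{equation}
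Let $\phi_j=1/\max\{X_j,1\}\in(0,1]$. On short epochs we use (\ref{eq:step}) and the convexity bound $1/X'\ge1/X+(X-X')/X^2$. On the others we use $\phi_{j+1}\ge0$. For close $j$ we obtain
\[
X_j^2\;\E[\phi_{j+1}-\phi_j\mid\text{past}]\ \ge\ \E\big[(\log|M_{j+1}|-\mu/2)\,1_{\text{short}}\mid\text{past}\big]-C_4/X_j .
\]
The right side is a function of $X_j$ that tends to $\mu/2$ as $X_j\to\infty$. We choose $X_*$ so that it is at least $\mu/4$.

Fix $j_0$, and let $\kappa\le\infty$ be the first $j\ge j_0$ that is not close. Summing the increments of the bounded sequence $\phi_j$ gives $\E\sum_{j_0\le j<\kappa}X_j^{-2}\le4/\mu$. So the expected number of $j\in[j_0,\kappa)$ for which epoch $j+1$ is not short is finite. Almost surely on the event $\kappa=\infty$, then, (\ref{eq:step}) holds for all large $j$. The strong law of large numbers gives $X_j\to-\infty$, which is impossible. Hence $\kappa<\infty$ almost surely, for every $j_0$.

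If $\eta$ is small enough, $\limsup\|x(t)-x^*\|<\eta$ would make all large $j$ close, since $\circ$ rings infinitely often. So this event has probability zero. Finally, the updates are continuous on $[\frac12,1]^{m+2}$ and every edge rings infinitely often, so the only possible limit of the shares is $x^*$.
\end{proof}

\section{Proof of the Growth Lemma}
\label{app:growth}

The {\em line} of $(k,t)$ traces the value $\xi_k(t)$ backward in time. It starts at edge $k$, and it moves from $j$ to $j-1$ whenever it meets a ring of $j$. The ring at which it leaves edge $0$ is its {\em birth}; this is the update that created the value. We add fictitious edges $-1,-2,\dots$ with independent rings, so that lines continue after birth. Lines never cross, and they stay together once they meet.

At integer times, a line is a random walk with independent steps $-J$. In the independent schedule, $J$ is Poisson with mean $1$. In the permutation schedule, $\Pr[J\ge j]=1/j!$, so $J$ has mean $e-1$ and second moment $e+1$. In both cases $J$ has all exponential moments, and
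\[
v:=\E J\in[1,1.72],\qquad \mathrm{Var}\,J\le1,\qquad \Pr[J\ge1]>1/2 .
\]

We first show that many births have long-lived descendants. Let $\theta=1/100$ and $N=\lfloor\sqrt T/50\rfloor$. For $1\le i\le N$, put $s_i=T/4+25i\sqrt T\le3T/4$, and let {\em line $i$} be the line of $(\lfloor v(5T-s_i)\rfloor,5T)$. A {\em cell} $(k,t)$ is the edge $k\ge0$ during the round $t\in[1,5T]$. The strips
\[
S_i=\big\{(k,t):\ |k-v(t-s_i)|\le11\sqrt T\big\}
\]
are disjoint sets of cells. Call line $i$ {\em regular} if
\begin{itemize}
\itemsep0pt
\item up to and including its birth, it visits only cells of $S_i$; and
\item its birth is at a time $t-1+u$ with $t$ an integer and $u\in[\theta,1-2\theta]$, and edge $0$ has no other ring in the preceding $\theta$ units of time.
\end{itemize}
The shape of the strips has three consequences. Regular lines are born in distinct rounds of $[1,T]$, in the order of their indices. Cells of $S_i$ with $t\le T$ have $k<2T$. Cells of $S_i$ with $t\ge4T$ have $3T<k<9T$.

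\begin{lemma}\label{lem:many}
Except with negligible probability, at least $N/2$ lines are regular.
\end{lemma}
\begin{proof}
Whether line $i$ is regular is determined by the rings in $S_i$, so these events are independent. By the Chernoff bound, it suffices to show that each has probability at least $2/3$.

By Kolmogorov's inequality, the walk stays within $10\sqrt T$ of its mean for $5T$ rounds with probability at least $19/20$. This implies the first condition.

Suppose the line is at $j\ge0$ at time $t$, an event determined by later rounds. A birth in round $t$ requires a chain of rings of $0,1,\dots,j$, in this order, within the round. The expected number of such chains whose first ring has $u\notin[\theta,1-2\theta]$ is at most $3\theta/j!$. The expected number with $u\ge\theta$ and another ring of $0$ in the preceding $\theta$ units is at most $\theta/j!$. The walk spends fewer than $2$ integer times at $j$ in expectation. Summing over $t$ and $j$, a birth violating the second condition has probability at most $8e\theta<0.22$.
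\end{proof}

Next we show that most neighboring edges hold the same value.

\begin{lemma}\label{lem:few}
Fix an integer $t\ge T$. Except with negligible probability, at most $CT^{4/5}$ indices $k\in(3T,9T]$ have $\xi_k(t)\ne\xi_{k-1}(t)$.
\end{lemma}
\begin{proof}
Let $Z_s$ be the distance between the lines of $(k,t)$ and $(k-1,t)$ after $s$ rounds. It is a nonnegative integer martingale with $Z_0=1$, absorbed at $0$. When the lines are at $j>j'$, the distance changes in the next round with probability at least $1/5$. In the independent schedule, it suffices that $j'$ rings and $j$ does not. In the permutation schedule, it suffices that $j$ rings before $j-1$ and that $j'-1$ rings before $j'$.

For distinct integers $z\ge1$ and $z'\ge0$,
\[
\sqrt z+\frac{z'-z}{2\sqrt z}-\sqrt{z'}=\frac{(\sqrt{z'}-\sqrt z)^2}{2\sqrt z}\ \ge\ \frac1{12z^{3/2}} .
\]
Taking expectations and telescoping gives $\sum_s\E[Z_s^{-3/2};Z_s>0]\le60$. By H\"older's inequality and $\E Z_s=1$, we have $\Pr[Z_s>0]^{5/2}\le\E[Z_s^{-3/2};Z_s>0]$. Since $\Pr[Z_s>0]$ is nonincreasing, it follows that $\Pr[Z_\tau>0]\le(60/\tau)^{2/5}$.

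Take $\tau=\lceil\sqrt T\rceil$. By the Chernoff bound, the two lines stay in $[k-3\tau,k]$ for $\tau$ rounds except with probability $e^{-c\tau}$. Let $I_k$ indicate that they stay there and do not meet. Except with negligible probability, $\xi_k(t)\ne\xi_{k-1}(t)$ implies $I_k=1$ for all $k\in(3T,9T]$.

We have $\E I_k\le CT^{-1/5}$, and $I_k$ depends only on the rings of edges in $[k-3\tau,k]$. So each residue class modulo $3\tau+1$ consists of at most $3\sqrt T$ independent indicators. By the Chernoff bound, their sum is at most $CT^{3/10}$ except with negligible probability. Summing over the classes proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:growth}]
Condition on all rings except those of the edges $k>2T$ in rounds $1,\dots,T$, which we call {\em free}. No free ring lies in a strip, so the regular lines and their birth times are now fixed. By Lemma~\ref{lem:many}, we may assume that there are at least $N/2$ of them. Let $t_1<t_2<\cdots$ be their rounds of birth, and $a_1,a_2,\dots$ the values they carry. We reveal the free rings round by round, and claim that for $i\ge2$,
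\begin{equation}\label{eq:anti}
\Pr\big[\,|a_i-a_{i-1}|\ge c\,\Gamma(t_i-1)\ \big|\ \text{rounds before }t_i\big]\ \ge\ c .
\end{equation}

The earlier rounds determine $a_{i-1}$ and $\xi=\xi(t_i-1)$. Measure time from the start of round $t_i$, so that the birth is at $u\in[\theta,1-2\theta]$. Choose a residue class $\mathcal K$ modulo $3$ in $(3T,9T]$ that carries at least a third of $\Gamma(t_i-1)^2$. For $k\in\mathcal K$, let $F_k$ be the following event: during $(0,u+\theta)$, the edges $k\pm1$ do not ring, and $k$ rings exactly once, at a time in $(u-\theta,u+\theta)$. These events are independent. In either schedule, each has probability at least $2\theta^3$.

Condition further on which $F_k$ occur, and on all rings other than the single ring of $k$ specified by each such $F_k$. Each of these single rings falls before or after $u$ according to an independent fair coin. Its timing decides whether edge $k$ holds $\xi_{k-1}$ or $\xi_k$ at the moment of birth. It affects no other edge before then, because neither $k+1$ nor $0$ rings in $(u-\theta,u)$. Therefore
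\[
a_i-a_{i-1}=a'+W,\qquad W=\sum_{k\in\mathcal K}1_{F_k}\,\sigma_k\,\psi_k,\qquad \psi_k=\tfrac12c_k(\xi_k-\xi_{k-1}),
\]
where the $\sigma_k$ are fair signs, independent of each other and of $(a',(1_{F_k})_k)$.

Let $\Psi=\sum_{k\in\mathcal K}\psi_k^2\ge d^4\,\Gamma(t_i-1)^2/48$. Averaging over the events $F_k$ and the signs gives $\E W^2\ge2\theta^3\Psi$ and $\E W^4\le3\Psi^2$. By the Paley--Zygmund inequality, $|W|\ge c\,\Gamma(t_i-1)$ with probability at least $c$. Reversing all signs replaces $W$ by $-W$, and $\max\{|a'+W|,|a'-W|\}\ge|W|$. This proves (\ref{eq:anti}).

Since $\Gamma(t_i-1)\ge Y(0)$, Azuma's inequality now shows that, except with negligible probability,
\[
\sum_i|a_i-a_{i-1}|\ \ge\ c\sqrt T\;Y(0).
\]
At each integer time $t\in[4T,5T]$, the values $a_i$ sit on edges of $(3T,9T)$, at positions monotone in $i$. So $\sum_{3T<k\le9T}|\xi_k(t)-\xi_{k-1}(t)|\ge c\sqrt T\,Y(0)$. By Lemma~\ref{lem:few}, except with negligible probability, each of these sums has at most $CT^{4/5}$ nonzero terms. Cauchy--Schwarz then gives $\Gamma(t)\ge cT^{1/10}Y(0)\ge3Y(0)$ for all such $t$.
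\end{proof}

\section{Proofs of the Cancellation Lemmas}
\label{app:cancel}

Let $\nu$ be the valuation of $R$, with $\nu(\varpi)=1$ and $\nu(0)=\infty$. For a vector $b$, put $\nu(b)=\min_k\nu(b_k)$. No update decreases $\nu$. Congruences are modulo $\varpi$ unless stated otherwise.

\begin{proof}[Proof of Lemma~\ref{lem:safe}]
(i) A {\em sweep} is a sequence of rings containing $1,2,\dots,m$ as a subsequence. Modulo $\varpi$, coordinates $0$ and $1$ of a vector in $R^{m+1}$ agree after a ring of edge $1$, and their common residue never changes again. The rest of the sweep copies this residue to every edge. So a sweep either makes a nonzero vector safe or increases its valuation.

Zero and safe vectors remain so. It therefore suffices to show that any other $b\in\F^{m+1}$ is safe after $5m$ rounds with probability at least $cm^{-3}$. Scale $b$ so that $\nu(b)=0$. Since $b$ is not safe, $b_k\not\equiv b_{k-1}$ for some $k$. We compare two {\em openings} of the sequence of rings, with results $b'$ and $b''$.
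\begin{itemize}
\itemsep0pt
\item If $k\ge2$, the openings are $(k,0,1)$ and $(0,k,1)$. Then $b'-b''=c_k(b_k-b_{k-1})(1,1,0,\dots,0)$.
\item If $k=1$, the openings are $(0,1)$ and $(1,0)$. Then $b'-b''\equiv(b_1-b_0)(1,1,0,\dots,0)$.
\end{itemize}
By (\ref{eq:modp}), in both cases $b'-b''=\lambda g$, where $\nu(\lambda)\le1$, $g\in R^{m+1}$ and $g_0\equiv g_1\equiv1$. Every update preserves these properties of $g$. So if $A$ is the matrix of any continuation, then $\nu(Ab'-Ab'')\le1$, and one of $Ab',Ab''$ has valuation at most $1$. If the continuation contains two successive sweeps, that vector is safe, since otherwise its valuation would be at least $2$.

For a given continuation, the two openings give equally likely sequences of rings for the $5m$ rounds. A given opening has probability at least $(m+1)^{-3}$. Given the opening, two sweeps follow in time with probability at least $1/2$. In the permutation schedule this is certain. In the independent schedule it follows from Markov's inequality, since the opening and two sweeps take expected time at most $2m+1$. This proves (i).

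(ii) Scale so that $\xi\equiv\one$, which then holds at all times. By (\ref{eq:modp}), a ring of edge $0$ creates the value
\[
\xi_1-\frac\varpi2\,\xi_1-\sum_{k\ge2}c_k(\xi_k-\xi_1)\ \equiv\ \xi_1-\frac\varpi2\pmod{\varpi^2}.
\]
List the rings of edge $0$ whose values are at some point copied to edge $1$. Each one after the first occurs while edge $1$ holds the value created by its predecessor in the list. So values that are $j$ places apart in the list differ by $\pm j\varpi/2$ modulo $\varpi^2$, and are distinct if $1\le j\le m$.

Except with negligible probability, edge $0$ rings at most $m$ times in the first $T$ rounds, and there are two regular lines (Lemma~\ref{lem:many}). These lines then carry different values, and they lie in $(3T,9T)$ at all times $t\in[4T,5T]$. Hence $Y(4T)>0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
Each $L_k$ is an integer polynomial in $d$ of size $m+2$. Let $\Delta=2L_1\cdots L_m$. Then $\Delta$ and each $\Delta c_k$ are integer polynomials in $d$ of degree at most $m$, with sizes at most $2(m+2)^m$ and $(m+2)^m$ respectively. So in $\Delta$ times the update matrix of edge $0$, the sizes in each row sum to at most $(m+2)^{m+1}$. The other updates only copy rows. It follows that if $\rho$ has level $r$, the entries of $\Delta^r\rho$ are integer polynomials in $d$ of degree at most $mr$ and size at most $(m+2)^{2mr}$.

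Put $K=m^3r$, so that $\Lambda(r)=2K^4$. For large $m$, each of the following is an integer polynomial in $d$ of degree at most $K$ and size at most $e^K$: the number $\Delta^r$, the number $\Delta^r\rho\one$, and every minor of a matrix with rows of the form $\Delta^r\rho$. Since $d$ is Diophantine, each of them is zero or has modulus in $[e^{-K^4},e^K]$. This gives (i).

Now suppose that a row $\rho$ of level $r$ lies in the span of independent rows $\rho_1,\dots,\rho_j$ of level $r$. By Cramer's rule, its coefficients have modulus at most $e^{K+K^4}$. Since $j\le m+1$,
\begin{equation}\label{eq:cramer}
|\rho\,\xi|\ \le\ e^{\Lambda(r)}\max_i|\rho_i\,\xi| .
\end{equation}
For $s\ge0$, let $V_s$ be the span over $\F$ of all rows $\rho$ of level $r$ with $|\rho\,\xi|\le s$. These subspaces form a chain, and they do not depend on $A$ or $B$. So there is a fixed basis $b^0,\dots,b^m$ of $\F^{m+1}$ such that the annihilator of each $V_s$ is spanned by some of the $b^i$.

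On the event in (ii), take $s=\|B\xi\|$. All rows of $B$ lie in $V_s$. By (\ref{eq:cramer}), some row of $A$ does not. Hence some $b^i$ has $Bb^i=0$ and $Ab^i\ne0$. A union bound over $i$ proves (ii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:loss}]
We use the fact that in any $2H$ consecutive rounds, edge $0$ rings at most $4H$ times except with probability $e^{-cH}$.

(i) We claim that for every integer $H\ge1$,
\begin{equation}\label{eq:tail}
\Pr\big[\delta_t>2\Lambda(4H)\big]\ \le\ Cm\exp(-cH/m^4).
\end{equation}
If $H\le t$, condition on $\xi(t-H)$. Let $A$ and $B$ be the matrices that carry the state from time $t-H$ to times $t$ and $t+1$. They are independent of $\xi(t-H)$. If $Ab\ne0$ and $Bb=0$, then $Ab$ is neither zero nor safe. So (\ref{eq:tail}) follows from Lemmas~\ref{lem:safe}(i) and~\ref{lem:transfer}(ii), with $r=4H$.

If $H>t$, then except with probability $e^{-cH}$ we have $\|\xi(t)\|\le m^{4H}$ and $\|\xi(t+1)\|\ge e^{-\Lambda(4H)}$. The second bound uses Lemma~\ref{lem:transfer}(i) and the fact that $\xi(t+1)$ is safe. Again (\ref{eq:tail}) follows.

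Since $\Lambda(4H)=512\,m^{12}H^4$, summing the tail gives $\E\,\delta_t^2\le C\,m^{24}(m^4\log m)^8\le m^{60}$.

(ii) Take $H=m^5$, fix an integer $s\in[t+4T,t+5T]$, and condition on $\xi(t-H)$. Let $A$ be as above. Let $B$ carry the state at time $t-H$ to the vector of differences $(\xi_k(s)-\xi_{k-1}(s))_{3T<k\le9T}$. If $Ab\neq0$ and $Bb=0$, then either $Ab$ is neither zero nor safe, or the run from the safe vector $Ab$ at time $t$ has $\Gamma(s)=0$. By Lemma~\ref{lem:safe}, both events have negligible probability, uniformly in $b$.

By Lemma~\ref{lem:transfer}(ii), except with negligible probability,
\[
\|\xi(t)\|\ \le\ e^{\Lambda(4H)}\,\Gamma(s)\ \le\ \exp(m^{33})\,\Gamma(s).
\]
A union bound over $s$ completes the proof.
\end{proof}

\section{Proof of Convergence for Exceptional Values}
\label{app:window}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
Consider an epoch of two rounds, in which the path edges first ring in the order $3,4,\dots,m,0,1,2$ and then perform a reset. It has some probability $\beta>0$, independent of $d$. In the linear system started from $\one$, its first round writes $-md/2$ on the edges $0,1,2$ and leaves $1$ elsewhere. By (\ref{eq:c}), its multiplier is
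\[
M_0(d)=(c_1+c_2)\Big(1+\frac{md}2\Big)-\frac{md}2,\qquad\text{where}\quad c_1+c_2=\frac{(m+2)d}{4+(m-2)d}.
\]
At $d=\frac12-\frac1m$ we have $md/2=(m-2)/4$ and $c_1+c_2=(m-2)/(m+2)$, so $M_0(d)=0$.

Choose $\epsilon\in(0,1)$ with $\beta\log(2\epsilon)+\E r\cdot\log(2m)<0$. Let $I_m\subset(0,1)$ be an open interval around $\frac12-\frac1m$ on which $|M_0|\le\epsilon$. Since $|M|\le m^r$, we have $\E\log(|M|+\epsilon)<0$ for $d\in I_m$. By the strong law of large numbers, there are $\lambda,K>0$ such that, with probability at least $1/2$,
\[
\prod_{i\le j}(|M_i|+\epsilon)\le Ke^{-2\lambda j}\quad\text{and}\quad C_1^{r_{j+1}}\le Ke^{\lambda j}\qquad\text{for all }j\ge0 .
\]
Start the true dynamics from $y_\circ=0$ and $\xi=z_0\one$, where $q^*+z_0$ is rational and $z_0\neq0$ is small enough that the state is valid and $|z_0|\le\epsilon/K^2$. On the event above, Lemma~\ref{lem:linearize} shows by induction that
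\[
C_1^{r_{j+1}}|z_j|\le\epsilon e^{-\lambda j}\qquad\text{and}\qquad|z_{j+1}|\le(|M_{j+1}|+\epsilon)\,|z_j| .
\]
The same lemma gives $y_\circ=0$ and $\|\xi\|\le\epsilon e^{-\lambda j}$ throughout epoch $j+1$. So the shares converge to~$x^*$.
\end{proof}

\end{document}
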